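\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\K}{{\mathfrak k}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\bhf}{{\bf\frac{1}{2}}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Orthosymplectic Howe duality from one determinant]
{Howe Duality and the Character Formula for Orthosymplectic Lie
Superalgebras from One Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cheng and Zhang which decompose
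$S(\C^d\otimes\C^{m|n})$ under the dual pairs $(O(d),spo(2m|2n))$ and
$(Sp(d),osp(2m|2n))$ and compute the characters of the irreducible modules
that occur. The characters come from a change of basis in a Vandermonde
determinant, and the decompositions are read off from their lowest terms.
The only representation theory needed is Weyl's character formula and the
first fundamental theorem for $O(d)$ and $Sp(d)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Howe duality \cite{H} between a classical group $G$ and a Lie
superalgebra $\g$, the irreducible $\g$-modules arise as multiplicity
spaces for $G$. Their characters are therefore the coefficients in the
expansion of one explicit product in the irreducible characters of $G$. Our
purpose is to show that in the orthosymplectic case this expansion can be
carried out by hand, and that it determines the duality completely.

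Let $(G,\g)$ be $(O(d),spo(2m|2n))$ or $(Sp(d),osp(2m|2n))$. Cheng and
Zhang found the decompositions of $S(\C^d\otimes\C^{m|n})$ and of its
harmonic subspace \cite[Theorems 5.1 and 5.2]{CZ}. They also expressed the
characters of the $\g$-modules that occur as alternating sums of hook Schur
functions \cite[Theorems 6.2 and 6.3]{CZ}. Their proof of the decompositions
uses the classical case $n=0$, the $(gl(d),gl(m|n))$-duality, and explicit
bases of highest weight vectors. Their character formula rests on Enright's
theorem on unitarizable highest weight modules \cite{E}.

The simplest earlier proof that we know is that of Cheng, Kwon and Wang
\cite{CKW}; see also \cite{CW1,CW2}. It obtains the decompositions by
comparison with a duality of larger rank. It replaces Enright's theorem by a
second Howe duality, on a fermionic Fock space, together with Kostant's
formula for integrable modules over affine algebras of infinite rank. The
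resulting sums are indexed by a different Weyl group, and the passage to
Enright's form is worked out by Huang, Lam and To \cite{HLT}. The
characters are also covered by the much more general theory of super
duality \cite{CLW}.

The proof given here uses no auxiliary duality, no homology and no explicit
highest weight vectors. Its idea is as follows. Let $g\in Sp(2r)$ have
eigenvalues $x_i^{\pm1}$, and put $u=t+t^{-1}$ and $u_i=x_i+x_i^{-1}$.
Partial fractions give two bases of one space of functions of $t$:
\[
\frac{u^j}{\prod_i(u-u_i)}\quad(0\le j<k);\qquad
\frac{1}{u-u_i}\quad(1\le i\le r),\quad t^{-b}+t^b\quad(0\le b<k-r).
\]
The alternant of the first basis is a Vandermonde determinant, and it gives
the product that we wish to expand. In the alternant of the second, the
fractions produce Weyl's characters, and the binomials produce Enright's
sum over sign changes. One extra factor makes the same computation work on
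both components of $O(d)$. We then reverse the usual order of deduction:
the lowest term of a character tells us whether the module is non-zero, and
what its highest weight is.

For $d$ even, \cite{CZ} gives in general only the sum of the characters of
two $spo(2m|2n)$-modules. Our argument gives each of them separately. What
we claim as new, however, is the proof and not the formulas.

Several ingredients have earlier sources. The determinant is of the
classical Cauchy--Vandermonde type, and for $k=r$ our computation is
Weyl's use of Cauchy's determinant \cite[Chapter VII]{W}. The identity it
proves, Proposition~\ref{cauchy}, can also be obtained from the
modification rules for universal characters \cite{Ki,KT}; see
\cite{KW,SSW}. For $n=0$ the decompositions go back to Kashiwara and Vergne
\cite{KV} and Howe \cite{H}. The work closest in spirit to ours is that of
Gorelik, Kac, M\"oseneder Frajria and Papi \cite{GKMP}, who deduce the case
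$n=0$, with Enright's formula, from denominator identities for Lie
superalgebras. The passage from Schur functions to hook Schur functions is
the one used in \cite{CZ}.

The paper is arranged as follows. Sections~\ref{param} and \ref{duality}
contain the classical background. Section~\ref{identity} evaluates the
determinant, and Section~\ref{character} deduces the main theorem. In
Section~\ref{group} we check that our sums agree term by term with those
of \cite{CZ}.

The ground field is $\C$, and $d\ge1$, $m,n\ge0$. For a partition $\la$ we
write $\la'$, $l(\la)$ and $|\la|$ for its conjugate, length and size. We
treat the two groups together by setting
\[
c=\begin{cases}1,&G=O(d),\\ 0,&G=Sp(d),\end{cases}
\qquad \rho_i=\frac d2+1-c-i,\qquad \rho=(\rho_1,\rho_2,\ldots).
\]

\section{Parameterization of irreducible representations}\label{param}

\subsection{The general linear Lie superalgebra}
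We write $V^\mu_{m|n}$ for the irreducible $gl(m|n)$-module of highest
weight $\mu$, relative to the upper triangular matrices. A partition $\mu$
with $\mu_{m+1}\le n$ is identified with the weight
\begin{equation}\label{weight}
\big(\mu_1,\ldots,\mu_m;\ \max(\mu'_1-m,0),\ldots,\max(\mu'_n-m,0)\big).
\end{equation}
We put $\bhf=(\frac12,\ldots,\frac12;-\frac12,\ldots,-\frac12)$. Characters
are written in the variables $\y=(y_1,\ldots,y_m)$ and
$\z=(z_1,\ldots,z_n)$, and $\y\z^{-1}$ means $\prod_iy_i\prod_lz_l^{-1}$.

Let $\phi$ be the homomorphism on the ring of symmetric functions defined on
power sums by $\phi(p_j)=\sum_iy_i^j-\sum_l(-z_l)^j$. It sends the Schur
function $s_\mu$ to the hook Schur function \cite{BR,M}
\[
HS_\mu(\y;\z)=\sum_{\kappa\subseteq\mu}s_\kappa(\y)\,s_{\mu'/\kappa'}(\z).
\]
A summand is non-zero exactly when $l(\kappa)\le m$ and no row of
$\mu/\kappa$ is longer than $n$. Hence $HS_\mu\ne0$ if and only if
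$\mu_{m+1}\le n$. In that case its lexicographically greatest monomial comes
from $\kappa=(\mu_1,\ldots,\mu_m)$ and has exponent \eqref{weight}.

\subsection{The orthogonal and symplectic groups}
For $l(\la)\le d/2$ let $V_G^\la$ be the irreducible $G$-module containing a
highest weight vector of weight $\la$. For $G=O(d)$ we use the customary
normalization. If $d$ is odd, $-1$ acts by $(-1)^{|\la|}$. If $d$ is even
and $l(\la)<d/2$, the highest weight vector is fixed by the reflection
exchanging the two middle vectors of the standard isotropic basis. (For odd
$d$ this is the convention used in the formulas of \cite[Section 6.1]{CZ}.)

For $G=O(d)$ let $\bar\la$ be $\la$ with its first column replaced by one of
length $d-\la'_1$, and for $G=Sp(d)$ let $\bar\la=\la$. Then
$V_G^{\bar\la}=V_G^\la\otimes\det$. The irreducible rational $G$-modules are
indexed by the set $\cP(G)$ of all these $\la$ and $\bar\la$, that is,
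\[
\cP(O(d))=\{\nu:\nu'_1+\nu'_2\le d\},\qquad
\cP(Sp(d))=\{\nu:l(\nu)\le d/2\}.
\]
We denote the character of $V^\nu_G$ by $\chi^\nu$.

An element $g\in G$ has eigenvalues $x_1^{\pm1},\ldots,x_r^{\pm1}$ together
with the further eigenvalues shown below. The table also defines a sign
$\eta$ and records the number $\beta=-\rho_{r+1}$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
G&\det g&\text{further eigenvalues}&\eta&\beta\\ \hline
Sp(2r)&1&\text{none}&1&0\\
O(2r)&1&\text{none}&-1&1\\
O(2r+1)&\pm1&\det g&\det g&1/2\\
O(2r+2)&-1&1,\,-1&1&0
\end{array}
\end{equation}
Put $[x]_a=x^a-\eta x^{-a}$ for $a>0$, and $[x]_0=1$. Weyl's character
formula, on all components of $G$, reads as follows
\cite[Chapter VII, Sections 8 and 9]{W}. If the $2r$ numbers $x_i^{\pm1}$
are distinct, then the denominator below is non-zero and
\begin{equation}\label{weyl}
\chi^\la(g)=\frac{\det\big([x_i]_{\la_j+\rho_j}\big)_{i,j=1}^r}
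{\det\big([x_i]_{\rho_j}\big)_{i,j=1}^r},\qquad l(\la)\le r.
\end{equation}
The case $r<l(\la)\le d/2$ occurs only in the last row of \eqref{table}.
There $\chi^\la(g)=0$, because $\bar\la=\la$ and $\det g=-1$.

\section{The $(O,spo)$- and $(Sp,osp)$-duality}\label{duality}

The space $\cS=S(\C^d\otimes\C^{m|n})$ is the polynomial superalgebra on
generators $v^i_a$, with $1\le i\le d$ and $1\le a\le m+n$. The parity $|a|$
of $v_a^i$ is $0$ for $a\le m$ and $1$ otherwise. Put
$\partial_a^i=\partial/\partial v_a^i$. Let $\omega$ be the antidiagonal
matrix, with entries $\pm1$, of the form preserved by $G$. The operators
\[
I_{ab}=\sum_{i,j}\omega_{ij}v_a^iv_b^j,\qquad
E_{ab}=\sum_iv_a^i\partial_b^i+(-1)^{|a|}\frac d2\delta_{ab},\qquad
\Delta_{ab}=\sum_{i,j}\omega_{ij}\partial_a^i\partial_b^j
\]
commute with $G$. They span, respectively, the three components of
$\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_0=gl(m|n)$, and
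$\g=spo(2m|2n)$ for $G=O(d)$ and $\g=osp(2m|2n)$ for $G=Sp(d)$. They change
the degree by $2$, $0$ and $-2$.

The space $H$ of \emph{harmonics} is the subspace of $\cS$ killed by $\g_1$.
We write $V_\g^\mu$ for the irreducible $\g$-module generated by a copy of
$V^\mu_{m|n}$ killed by $\g_1$. By complete reducibility for $G$,
\begin{equation}\label{isotypic}
\cS\cong\bigoplus_{\nu\in\cP(G)}V_G^\nu\otimes M^\nu,\qquad
M^\nu=\operatorname{Hom}_G(V_G^\nu,\cS).
\end{equation}
The next theorem is also the starting point of \cite{CZ}. We include Howe's
argument for completeness.

\begin{thm}\label{howe}\cite{H}
Each $M^\nu$ is zero or an irreducible $\g$-module.
\end{thm}

\begin{proof}
Let $\cD$ be the algebra generated by the $v_a^i$ and $\partial_a^i$. By
induction on the degree of monomials, every linear map from a
finite-dimensional subspace of $\cS$ to $\cS$ is the restriction of an
element of $\cD$. Since $G$ is reductive, a $G$-map from a
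finite-dimensional submodule is the restriction of an element of $\cD^G$.
So $\cD^G$ carries any non-zero element of $M^\nu$ to any other.

Filter $\cD$ by total degree in the generators. The $N$-th graded piece is a
quotient of $(\C^d)^{\otimes N}\otimes(\C^{2m|2n})^{\otimes N}$. By the first
fundamental theorem \cite{W}, the $G$-invariants of $(\C^d)^{\otimes N}$ are
spanned by the products of copies of the invariant $2$-tensor, one product
for each pairing of the factors. Hence $(\operatorname{gr}\cD)^G$ is
generated in degree two, and $\cD^G$ is generated by $\g$.
\end{proof}

\section{A Cauchy identity for $O(d)$ and $Sp(d)$}\label{identity}

\subsection{Sign changes}
Let $l(\la)\le d/2$. The sequence $\la+\rho$ is strictly decreasing, lies in
$\frac d2+\Z$, and contains every negative element of $\frac d2+\Z$. List
the positive elements of $\frac d2+\Z$ which it does \emph{not} contain as
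\[
b_0<b_1<b_2<\cdots\quad\text{if }\bar\la\ne\la,\qquad\qquad
b_1<b_2<\cdots\quad\text{if }\bar\la=\la.
\]
Let $E$ be a finite set of these subscripts. Replace the entry $-b_p$ of
$\la+\rho$ by $b_p$ for each $p\in E$, and sort the result into decreasing
order. We obtain $\la^E+\rho$ for a partition $\la^E$ of size
$|\la|+2\sum_{p\in E}b_p$. Put $\epsilon(E)=(-1)^{\sum_{p\in E}p}$ and define
\begin{equation}\label{defS}
\begin{gathered}
S^\la=\sum_E\epsilon(E)s_{\la^E}\qquad\text{if }\bar\la=\la,\\
S^\la=\sum_{|E|\ \rm even}\epsilon(E)s_{\la^E},\qquad
S^{\bar\la}=\sum_{|E|\ \rm odd}\epsilon(E)s_{\la^E}
\qquad\text{if }\bar\la\ne\la.
\end{gathered}
\end{equation}
These series in $t_1,t_2,\ldots$ have finitely many terms in each degree.
For example, if $G=Sp(2)$ and $\la=\emptyset$, then
$\rho=(1,0,-1,\ldots)$, $b_p=p+1$, and
$S^\emptyset=1-s_{(1^4)}+s_{(2,1^4)}-\cdots$.

\begin{lem}\label{lowest}
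For $\nu\in\cP(G)$, the series $S^\nu$ is $s_\nu$ plus terms $\pm s_\mu$ with
$\mu\supsetneq\nu$.
\end{lem}

\begin{proof}
If we increase some entries of a sequence, then no entry of its decreasing
rearrangement goes down. This settles the case $\nu=\la$, where $s_\nu$ is
the term $E=\emptyset$.

Now let $\nu=\bar\la\ne\la$ and $s=l(\la)$. Then $b_0=\frac d2-s$, and $-b_0$
stands in position $d-s$. Changing its sign and sorting adds $1$ in the
positions $s+1,\ldots,d-s$. Thus $\la^{\{0\}}=\bar\la$. Let $E\ne\{0\}$ be
non-empty. If $0\in E$, then $\la^E\supsetneq\la^{\{0\}}$ as before.
Otherwise take $p\in E$. In passing from $\la^{\{0\}}$ to $\la^{\{p\}}$ we
replace the entries $b_0,-b_p$ by the larger entries $b_p,-b_0$. Hence
$\la^E\supseteq\la^{\{p\}}\supsetneq\la^{\{0\}}$.
\end{proof}

\subsection{The determinant}
For $g\in G$ put
\[
K(g)=\prod_j\frac{(1-t_j^2)^c}{\det(1-t_jg)}\ \prod_{i<j}(1-t_it_j).
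\]

\begin{prop}\label{cauchy}
For every $g\in G$ we have $K(g)=\sum_{\nu\in\cP(G)}\chi^\nu(g)S^\nu$.
\end{prop}

\begin{proof}
It is enough to work with $k$ variables $t_1,\ldots,t_k$, for every $k>d$.
Each coefficient is continuous in $g$, so we may assume that the
$x_i^{\pm1}$ are distinct. Since $\chi^{\bar\la}=\det\cdot\chi^\la$, the
assertion is
\begin{equation}\label{goal}
K(g)=\sum_{l(\la)\le r}\chi^\la(g)\sum_E\epsilon(E)(\det g)^{|E|}s_{\la^E}.
\end{equation}
For Laurent series $f_1,\ldots,f_k$ in $t^{1/2}$ write
$A(f_1,\ldots,f_k)=\det(f_i(t_j))$. Put
$A_\xi=A(t^{\xi_1},\ldots,t^{\xi_k})$, so that $s_\mu=A_{\mu+\rho}/A_\rho$
for $l(\mu)\le k$. Set
\[
u=t+t^{-1},\qquad u_i=x_i+x_i^{-1},\qquad \theta_0=1,\qquad
\theta_b=t^{-b}+\eta t^b\quad(b>0).
\]

\emph{The first basis.} We have $u-u_i=t^{-1}(1-x_it)(1-x_i^{-1}t)$ and
$\rho_1=r-\beta$. So in each row of \eqref{table}
\[
f:=\frac{\theta_\beta}{\prod_{i=1}^r(u-u_i)}
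=\frac{t^{\rho_1}(1-t^2)^c}{\det(1-tg)}.
\]
Since $u(t_j)-u(t_i)=(t_j^{-1}-t_i^{-1})(1-t_it_j)$, Vandermonde's formula
gives
\begin{equation}\label{first}
A(f,fu,\ldots,fu^{k-1})=A_\rho\,K(g).
\end{equation}

\emph{The second basis.} Summing two geometric series, we find for
$1\le i\le r$ that
\[
\psi_i:=\sum_{a=\rho_r,\,\rho_r+1,\,\ldots}[x_i]_a\,t^a
=[x_i]_{\rho_r}\,\frac{\theta_\beta}{u-u_i}.
\]
For $j>r$ the quotient $\theta_{-\rho_j}/\theta_\beta$ is a Laurent
polynomial of degree $j-r-1$ which is invariant under $t\mapsto t^{-1}$. It
is therefore a polynomial in $u$ of that degree. Thus each of
$\psi_1,\ldots,\psi_r,\theta_{-\rho_{r+1}},\ldots,\theta_{-\rho_k}$ is $f$
times a polynomial in $u$ of degree less than $k$. By \eqref{first}, their
alternant is $C A_\rho K(g)$, with $C$ independent of the $t_j$. Expanding
the $\psi_i$ by multilinearity, we obtain
\begin{equation}\label{second}
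C A_\rho K(g)=\sum_{l(\la)\le r}\det\big([x_i]_{\la_j+\rho_j}\big)\,B_\la,
\end{equation}
where
\[
B_\la=A\big(t^{\la_1+\rho_1},\ldots,t^{\la_r+\rho_r},
\theta_{-\rho_{r+1}},\ldots,\theta_{-\rho_k}\big).
\]

\emph{The signs.} Expand the binomials in $B_\la$. We get one alternant for
each way of changing the signs of some negative entries among the first $k$
entries of $\la+\rho$, with a factor $\eta$ for each change. If $-b$ is
changed and $b$ is already an entry, the alternant vanishes. So only the
entries $-b_p$ may be changed. The sets $E$ that occur are those with
$-b_p\ge\rho_k$ for all $p\in E$, which are exactly those with
$l(\la^E)\le k$.

Make the changes one at a time, sorting after each. The new entry $b_p$ must
move past all entries between $-b_p$ and $b_p$. These consist of pairs
$\pm a$, of one entry $\pm b_q$ for each $b_q<b_p$, and of $0$ if it is
present. The possibilities are as follows.
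\[
\begin{array}{l|c|c|c}
&\#\{q:b_q<b_p\}&0\text{ present}&\eta\\ \hline
Sp(d)&p-1&\text{yes}&1\\
O(d),\ d\text{ odd}&p&\text{no}&\det g\\
O(d),\ d\text{ even},\ l(\la)<d/2&p&\text{yes}&-\det g\\
O(d),\ l(\la)=d/2&p-1&\text{no}&-1
\end{array}
\]
In the last row $\det g=1$, because $l(\la)\le r$. So in every row the change
of $-b_p$ contributes the total factor $(-1)^p\det g$, and
\[
B_\la/A_\rho=\sum_E\epsilon(E)(\det g)^{|E|}s_{\la^E}(t_1,\ldots,t_k).
\]
Now divide \eqref{second} by $A_\rho$. The constant terms give
$C=\det([x_i]_{\rho_j})$, and then \eqref{weyl} gives \eqref{goal}.
\end{proof}

\section{Character formulas and the decompositions}\label{character}

Let $HS^\nu=\phi(S^\nu)$. This is the sum \eqref{defS} with each $s_\mu$
replaced by $HS_\mu(\y;\z)$. Put
\[
\Pi=\frac{\prod_{i,l}(1+y_iz_l)}
{\prod_{i<j}(1-y_iy_j)\,\prod_{l<l'}(1-z_lz_{l'})\,
\prod_i(1-y_i^2)^c\,\prod_l(1-z_l^2)^{1-c}}.
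\]

\begin{thm}\label{main}
Let $(G,\g)$ be $(O(d),spo(2m|2n))$ or $(Sp(d),osp(2m|2n))$.
\begin{itemize}
\item[(i)] As modules over $G\times\g$ and $G\times gl(m|n)$, respectively,
\[
S(\C^d\otimes\C^{m|n})\cong\bigoplus_\nu V_G^\nu\otimes V_\g^{\nu+d\bhf},
\qquad
H\cong\bigoplus_\nu V_G^\nu\otimes V_{m|n}^{\nu+d\bhf},
\]
where $\nu$ runs over the partitions in $\cP(G)$ with $\nu_{m+1}\le n$.
\item[(ii)] For each such $\nu$,
\[
\ch V_\g^{\nu+d\bhf}=(\y\z^{-1})^{d/2}\,\Pi\cdot HS^\nu(\y;\z).
\]
\end{itemize}
\end{thm}

\begin{proof}
In terms of power sums,
\[
\log K(g)=\sum_{j\ge1}\frac1j\Big(p_j\operatorname{tr}(g^j)
-\frac{p_j^2+(2c-1)p_{2j}}{2}\Big).
\]
Applying $\phi$ degree by degree, we find
\[
\Pi\cdot\phi(K(g))=\frac{\prod_l\det(1+z_lg)}{\prod_i\det(1-y_ig)}.
\]
The right-hand side, multiplied by $(\y\z^{-1})^{d/2}$, is the joint
character of $G$ and the Cartan subalgebra of $\g_0$ on $\cS$. By
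\eqref{isotypic} that character is $\sum_\nu\chi^\nu(g)\ch M^\nu$. The
$\chi^\nu$ are linearly independent, and finitely many occur in each degree.
So Proposition~\ref{cauchy} gives
\begin{equation}\label{chM}
\ch M^\nu=(\y\z^{-1})^{d/2}\,\Pi\cdot HS^\nu
\qquad\text{for all }\nu\in\cP(G).
\end{equation}

If $\nu_{m+1}>n$, then $HS_\mu=0$ for all $\mu\supseteq\nu$. Hence $M^\nu=0$
by Lemma~\ref{lowest}.

Suppose that $\nu_{m+1}\le n$. By the same lemma $M^\nu\ne0$, and its
component $L$ of lowest degree has character $(\y\z^{-1})^{d/2}HS_\nu$.
Clearly $\g_1L=0$. Let $N$ be any non-zero $\g_0$-submodule of $M^\nu$ which
lies in a single degree and is killed by $\g_1$. By the
Poincar\'e--Birkhoff--Witt theorem $U(\g_{-1})N$ is a $\g$-submodule, so it
equals $M^\nu$ by Theorem~\ref{howe}. Its component of lowest degree is $N$,
and therefore $N=L$. Thus $L$ is an irreducible $\g_0$-module, and it is the
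whole subspace of $M^\nu$ killed by $\g_1$.

The highest weight of $L$ is its lexicographically greatest weight, which is
$\nu+d\bhf$ by \eqref{weight}. Hence $L\cong V_{m|n}^{\nu+d\bhf}$ and
$M^\nu\cong V_\g^{\nu+d\bhf}$. Now (i) follows from \eqref{isotypic}, and
(ii) from \eqref{chM}.
\end{proof}

\section{The group $W_{\nu+d\bhf}$}\label{group}

The formulas of \cite{CZ} are written as sums over a subset of a reflection
group defined by Enright. We recall the definition and show that these sums
are the series \eqref{defS}.

Take the root system of $sp(2k)$ if $G=O(d)$, and of $so(2k)$ if $G=Sp(d)$.
Truncate all sequences to $k$ entries. With the positive roots used in
\cite{CZ}, the half sum is $\rho^0=(\rho_i-\frac d2)_{i\le k}$, so our $\rho$
is the $\rho_d$ of that paper. For $\nu\in\cP(G)$ put $\xi=\nu+\rho$. The
group $W=W_{\nu+d\bhf}$ is generated by the reflections in those roots
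$\alpha=-e_i-e_j$ for which
\begin{itemize}
\item[(i)] $\langle\xi,\check\alpha\rangle$ is a positive integer;
\item[(ii)] $\alpha$ is orthogonal to every root orthogonal to $\xi$;
\item[(iii)] $\alpha$ is short if some long root $2e_l$ is orthogonal to
$\xi$.
\end{itemize}
Let $W^\K$ be the set of $w\in W$ such that $(w\rho^0)_i\ge(w\rho^0)_j$
whenever $i<j$ and the transposition $(i\,j)$ lies in $W$. Write $l(w)$ for
the length in $W$, and $\overline{w\xi}$ for the decreasing rearrangement of
$w\xi$.

\begin{prop}\label{enright}
For $\nu\in\cP(G)$ and all sufficiently large $k$,
\[
S^\nu(t_1,\ldots,t_k)=\sum_{w\in W^\K}(-1)^{l(w)}
s_{\overline{w\xi}-\rho}(t_1,\ldots,t_k).
\]
\end{prop}

\begin{proof}
Write $\nu=\la$ or $\nu=\bar\la$ with $l(\la)\le d/2$. The roots orthogonal
to $\xi$ are the roots $\pm(e_i+e_j)$ with $\xi_i=-\xi_j$, where $i=j$ is
allowed for $sp(2k)$. For large $k$, every positive entry of $\la+\rho$ has
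its negative among the first $k$ entries. So (ii) says that $\alpha$ is
supported on the set $I$ of positions of the following entries of $\xi$:
\[
\begin{array}{lll}
\text{(a)}&0,-b_1,-b_2,\ldots&\text{if }G=Sp(d),\\
\text{(b)}&-b_0,-b_1,-b_2,\ldots&\text{if }\nu=\la\ne\bar\la,\\
\text{(c)}&b_0,-b_1,-b_2,\ldots&\text{if }\nu=\bar\la\ne\la,\\
\text{(d)}&-b_1,-b_2,\ldots&\text{if }G=O(d)\text{ and }\bar\la=\la.
\end{array}
\]
Label these positions $0,1,2,\ldots$ in (a)--(c), and $1,2,\ldots$ in (d).

Every root $-e_i-e_j$ with distinct $i,j\in I$ satisfies (i) and (iii). In
(b) and (c) the roots $-2e_i$ are excluded, by (i) if $d$ is odd and by (iii)
if $d$ is even. In (d) they are admitted. Hence, once $|I|\ge3$, the group
$W$ consists of the signed permutations of $I$ with an even number of sign
changes in (a)--(c), and of all signed permutations of $I$ in (d).

The elements of $W^\K$ are therefore the products $w=\sigma\tau_F$. Here
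$\tau_F\in W$ changes the signs at a set $F$ of labels, and $\sigma$ is the
permutation of $I$ that sorts $\tau_F\rho^0$ on $I$. Two positions of $I$
are out of order in $\tau_F\rho^0$ exactly when the later one is in $F$. In
(a)--(c) this gives $\det\sigma=\epsilon(F)$, while $\det\tau_F=1$. In (d)
it gives $\det\sigma=(-1)^{|F|}\epsilon(F)$, while $\det\tau_F=(-1)^{|F|}$.
In all cases $(-1)^{l(w)}=\det w=\epsilon(F)$.

Finally, $\overline{w\xi}=\la^E+\rho$. Here $E=F\setminus\{0\}$ in (a),
$E=F$ in (b) and (d), and $E$ is the symmetric difference of $F$ and $\{0\}$
in (c). Each time $\epsilon(E)=\epsilon(F)$, and $F\mapsto E$ is a bijection
onto the sets $E$ in the sum \eqref{defS} for $S^\nu$ which have
$l(\la^E)\le k$.
\end{proof}

\begin{rem}
The series $S^\nu_{sp}$ and $S^\nu_{so}$ of \cite{CZ} are defined as the
limits, as $k\to\infty$, of the sums in Proposition~\ref{enright}. Hence
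$HS^\nu$ is the series $HS^\nu_{sp}$ of that paper when $G=O(d)$, and
$HS^\nu_{so}$ when $G=Sp(d)$. Thus Theorem~\ref{main}(i) is
\cite[Theorems 5.1 and 5.2]{CZ}, and Theorem~\ref{main}(ii) gives
\cite[Theorems 6.2 and 6.3]{CZ}. For $O(d)$ with $d$ even, the formula stated
there is the sum of the identities \eqref{chM} for $\la$ and $\bar\la$.
\end{rem}

\end{document}
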